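# Sharp bounds for marginals of product densities with unequal suprema

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_1,\dots,f_n$ be probability densities on $\mathbb R$ with $f_i\le M_i$. The largest possible value of a $k$-dimensional marginal of $\prod f_i$ was recently found by Vu Khac Ky when all $M_i$ are equal. We find the exact value for unequal $M_i$ in two ranges, both uniform in the dimensions. It is given by a partition problem for the numbers $M_i^{-2}$. The proofs determine the maximal sections of the corresponding rectangular boxes.

## 1. Introduction

Let $1\le k<n$ and $M_1\ge\dots\ge M_n>0$. Put $d=n-k$ and $w_i=M_i^{-2}$. For $f(x)=\prod f_i(x_i)$ and a $k$-dimensional subspace $E$, let $\pi_Ef(x)=\int_{x+E^\perp}f$. Define
$$\mathcal D_k(M)=\sup\|\pi_Ef\|_\infty ,$$
where the supremum is over all such $E$ and all probability densities $f_i\le M_i$. Let
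$$\Phi_d(w)=\max_{I_1\sqcup\dots\sqcup I_d=\{1,\dots,n\}}\ \prod_{j=1}^d\ \sum_{i\in I_j}w_i .$$

### Previous results

Sharpening a theorem of Rudelson and Vershynin [RV], Livshyts, Paouris and Pivovarov [LPP] proved
$$\|\pi_Ef\|_\infty\le\min\{(n/d)^{d/2},2^{k/2}\}\prod M_i^{\gamma_i},$$
where the $\gamma_i\in[0,1]$ depend on $E$ and sum to $k$. The two constants come from Ball's bounds for sections of the cube [B1, B2]. Madiman, Melbourne and Xu [MMX], extending Rogozin's inequality, showed that uniform densities are extremal.

For equal bounds the problem is now solved:
$$\mathcal D_k(1,\dots,1)=C_{n,d}:=\Phi_d(1,\dots,1)^{1/2}.$$
The underlying result on cube sections is due to Ball when $d\mid n$ or $k\le n/2$, to Ivanov and Tsiutsiurupa [IT] when $d=2$, and to Ky [K] in general.

For unequal bounds, Ky's theorem (with the Cauchy–Binet formula) and Ball's Brascamp–Lieb argument give
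$$\mathcal D_k(M)\le\min\Big\{C_{n,d}\,M_1\cdots M_k,\ \ M_1\cdots M_n\Big(\tfrac1d\sum w_i\Big)^{d/2}\Big\}.\tag{1}$$
Neither bound is sharp in general.

### New results

**Theorem 1.** There is an absolute constant $\eta>0$ such that
$$\mathcal D_k(M)=M_1\cdots M_n\,\Phi_d(w)^{1/2}\tag{2}$$
in each of the following cases.

* **(A)** $\max_i w_i\le\frac1{6d}\sum_i w_i$.
* **(B)** $k\le n/2$ and $M_1^2\le(1+\eta)M_{2k}^2$. In this case
$$\mathcal D_k(M)=\prod_{j=1}^k\big(M_j^2+M_{2k+1-j}^2\big)^{1/2}.$$

Cases (A) and (B) give the exact forms, in their ranges, of the first and second bounds of [LPP]. Condition (A) puts no upper limit on $M_1/M_n$, and it holds whenever $n\ge6d(M_1/M_n)^2$.

The gain over (1) can be exponential. For example, let $n=13d/2$ and let the $w_i$ be evenly spaced in $[1,1.01]$. Then (A) holds and the second term in (1) is the smaller one. Every block sum is at most $6.06$ or at least $7$, while the mean block sum is $6.5325$. So (1) exceeds (2) by a factor exponential in $d$.

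For the geometric form of the theorem, let
$$B_w=\prod_i[-\sqrt{w_i}/2,\sqrt{w_i}/2],\qquad S_d(w)=\max_{\dim H=d}|B_w\cap H|^2 .$$
A *block subspace* is the span of $d$ vectors $\sum_{i\in I_j}\pm\sqrt{w_i}\,e_i$, for a partition $I_1,\dots,I_d$. Its section has squared volume $\prod_j\sum_{i\in I_j}w_i$. Hence $S_d(w)\ge\Phi_d(w)$.

**Theorem 2.** Suppose that (A) holds, or that

* **(B′)** $n\le2d$ and $\max w_i\le(1+\eta)\min w_i$.

Then $S_d(w)=\Phi_d(w)$, and every maximizing subspace is a block subspace.

We also record a simple bound that needs no hypothesis on $M$.

**Proposition 3.** For all $n,k,M$,
$$\mathcal D_k(M)\le\prod_{j=1}^k\big(M_j^2+M_{k+1}^2\big)^{1/2}.$$
Equality holds if $k\le n/2$ and $M_{k+1}=M_{2k}$, in particular whenever $k=1$.

**Scope.** I conjecture that (2) holds for all $M$, but this is not proved here. The constant $\eta$ is not computed. The proof uses Ky's quantitative Brascamp–Lieb inequality, but not his theorem on cube sections.

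**Method.** Ky's integer packing argument relies on equal weights. We replace it by two steps. First, in a maximal section, non-parallel facet normals are quantitatively separated, however small their weights are. Second, the resulting loss in the Brascamp–Lieb inequality pays for rounding the weights to a partition.

## 2. Tools

**(T1) Geometric Brascamp–Lieb inequality** [B2]. If $u_j$ are unit vectors, $c_j>0$ and $\sum c_ju_ju_j^T=I$, then
$$\int\prod g_j(\langle u_j,x\rangle)^{c_j}dx\le\prod\Big(\int g_j\Big)^{c_j}$$
for all integrable $g_j\ge0$.

**(T2) Ky's angular bound** [K, §3]. For the same $u_j,c_j$, let $K=\{x:|\langle u_j,x\rangle|\le r_j\ \forall j\}$ with $r_j>0$, and let $\sigma_{jl}=1-\langle u_j,u_l\rangle^2$. Then
$$\sum_{j,l}c_jc_l\,\sigma_{jl}(1-\sigma_{jl})\le\frac{32}{\sqrt{3/5}}\Big(\frac29+\frac2{3e}\Big)\log\frac{\prod(2r_j)^{c_j}}{|K|}.$$
The constant is less than $19.32$.

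**(T3) Ball's integral inequality** [B1]. Let $I(p)=\int_{\mathbb R}\big|\frac{\sin\pi s}{\pi s}\big|^pds$. Then $I(2)=1$, and $I(p)<\sqrt{2/p}$ for $p>2$. The function $I$ is continuous on $(1,\infty)$, and Laplace's method gives $pI(p)^2\to6/\pi$ as $p\to\infty$.

The following reduction is due to [MMX]. We include a short proof.

**Lemma 4.** If $f_i\le M_i$, then $\|\pi_Ef\|_\infty\le M_1\cdots M_n|B_w\cap E^\perp|$, with equality for the uniform density on $B_w$. Hence
$$\mathcal D_k(M)=M_1\cdots M_n\,S_d(w)^{1/2}.$$

*Proof.* By $L^1$ approximation, assume that $f_i$ has compact support and is constant on the cells of a grid of mesh $1/(NM_i)$, with $N$ an integer. The values of $f_i/M_i$ form a point of the polytope $\{0\le z_l\le1,\ \sum z_l=N\}$, whose vertices are $0$–$1$ vectors.

By multilinearity we may therefore assume $f_i=M_i1_{A_i}$ with $|A_i|=1/M_i$. The Rogers–Brascamp–Lieb–Luttinger rearrangement inequality [BLL] gives, for every $x$,
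$$\int_{E^\perp}\prod1_{A_i}(x_i+y_i)\,dy\le|B_w\cap E^\perp|.$$
For the uniform density on $B_w$, the marginal is continuous at $0$ and attains the bound there. ∎

## 3. Maximizing frames

A *frame* is a family $v_1,\dots,v_n$ spanning $\mathbb R^d$. Put
$$K(v)=\{x:|\langle v_i,x\rangle|\le\tfrac12\ \forall i\},\qquad F(v)=|K(v)|^2\det\sum_iw_iv_iv_i^T .$$
The map $x\mapsto(\sqrt{w_i}\langle v_i,x\rangle)_i$ sends $K(v)$ onto $B_w\cap H$, where $H$ is its range. Thus $F(v)=|B_w\cap H|^2$. Every $H$ arises from a *normalized* frame, meaning one with $\sum w_iv_iv_i^T=I$. For such a frame the map is an isometry.

Fix a maximizing subspace and a normalized frame for it. Write $K=K(v)$, so that
$$|K|^2=S_d(w)\ge\Phi_d(w).$$

If $v_i=\theta v_l$ with $|\theta|<1$ and $v_l\ne0$, then replacing $v_i$ by $v_l$ preserves $K$ and increases the determinant. So no $v_i$ vanishes, and parallel vectors agree up to sign. Group the indices into $N\ge d$ *classes* of parallel vectors. Let class $j$ have vector $q_j$ and total weight $y_j$, and put
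$$h_j=|q_j|^{-2},\qquad u_j=q_j/|q_j|,\qquad c_j=y_j/h_j,\qquad b_j=1-c_j .$$
Then $\sum c_ju_ju_j^T=I$. Consequently $0<c_j\le1$ and
$$\sum_jc_j=d,\qquad\sum_{l\ne j}c_jc_l(1-\sigma_{jl})=c_jb_j.\tag{3}$$

If $N=d$, then $H$ is a block subspace. So **to prove Theorem 2 it suffices to show that $N>d$ implies $|K|^2<\Phi_d(w)$.** Note that $N>d$ forces some $c_j<1$.

By (T2),
$$\log|K|^2\le\sum_jc_j\log h_j-0.1035\sum_{j\ne l}c_jc_l\,\sigma_{jl}(1-\sigma_{jl}).\tag{4}$$

Consider two distinct classes, labelled $1$ and $2$. Choose signs so that $\langle q_1,q_2\rangle\ge0$, and write $\sigma=\sigma_{12}>0$.

As in [IT, K], move one index $i$ from class 1 to class 2. This does not shrink $K$, and it multiplies the determinant by
$$1+\frac{w_i(h_1-h_2-w_i\sigma)}{h_1h_2}.$$
By maximality and symmetry,
$$|h_1-h_2|\le\sigma\max_iw_i.\tag{5}$$

Next we merge the two classes. This adapts a move from [K], where two rows are replaced by a multiple of their sum. Put
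$$Y=y_1+y_2,\qquad\alpha=y_1/Y,\qquad\beta=y_2/Y,\qquad q=\alpha q_1+\beta q_2,\qquad\Delta=q_1-q_2,$$
$$A=Y|q|^2,\qquad D=\alpha\beta Y|\Delta|^2,\qquad\varepsilon=\frac{|\Delta|^2}{|q_1||q_2|}.$$
Since
$$y_1q_1q_1^T+y_2q_2q_2^T=Yqq^T+\alpha\beta Y\Delta\Delta^T\preceq I,$$
we have $A,D\le1$ and $A+D=c_1+c_2$. Direct computation gives
$$\varepsilon=\sigma+\frac{\sigma^2}{(1+\sqrt{1-\sigma})^2}+\frac{(\sqrt{h_1}-\sqrt{h_2})^2}{\sqrt{h_1h_2}},\qquad D=\frac{\varepsilon\,c_1c_2\sqrt{h_1h_2}}{c_1h_1+c_2h_2}.\tag{6}$$

Let $g$ be the marginal density, on the plane $\Pi=\operatorname{span}(q_1,q_2)$, of the uniform probability measure on $K$. It is even and log-concave, hence nonincreasing along rays from $0$. Put
$$\Gamma=\sup_{x\in\Pi}2|\langle q,x\rangle|\,g(x).$$

**Lemma 5.** $\ 2A^2(1-D)/Y\le\Gamma\varepsilon/\sqrt\sigma$.

*Proof.* We may assume $D<1$. For $\tau>0$, replace all vectors of both classes by $(1+\tau)q$. The new determinant is
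$$\det\big(I-\alpha\beta Y\Delta\Delta^T+(2\tau+\tau^2)Yqq^T\big)\ge(1-D)\big(1+(2\tau+\tau^2)A\big)\ge(1-D)(1+A\tau)^2 .$$

The part of $K$ that is lost projects into the triangle
$$\Big\{x\in\Pi:\ \langle q_1,x\rangle\le\tfrac12,\ \ \langle q_2,x\rangle\le\tfrac12,\ \ \langle q,x\rangle>\tfrac1{2(1+\tau)}\Big\}$$
or into its negative. The two triangles have total area
$$\frac{\tau^2}{4(1+\tau)^2\alpha\beta|q_1||q_2|\sqrt\sigma},$$
and $g\le(1+\tau)\Gamma$ on them. So the lost fraction of $K$ is at most $\kappa\tau^2/(1+\tau)$, where $\kappa=\Gamma/(4\alpha\beta|q_1||q_2|\sqrt\sigma)$.

Maximality and $A\le1$ now give
$$1+A\tau-\kappa\tau^2\le(1+A\tau)\Big(1-\frac{\kappa\tau^2}{1+\tau}\Big)\le(1-D)^{-1/2}\le1+\frac D{2(1-D)}.$$
Taking $\tau=A/(2\kappa)$ yields $A^2(1-D)\le2\kappa D$, which is the claim. ∎

## 4. Proof of Theorem 2 under (A)

If $d=1$, then $N=1$ and we are done. Let $d\ge2$ and suppose $N>d$. Scale so that $\sum w_i=6d$, and hence $w_i\le1$. Since $\sum c_jh_j=6\sum c_j$, inequality (5) gives
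$$5\le h_j\le7,\qquad|h_j-h_l|\le\sigma_{jl}.\tag{7}$$

### 4.1 Separation of the normals

**Lemma 6.** $S_{d-1}(w)\le\frac12S_d(w)$.

*Proof.* Start with a maximizing normalized frame in $\mathbb R^{d-1}$ and remove indices one at a time, renormalizing after each removal.

While the removed weight is less than $6$, the remaining weight exceeds $6(d-1)$, and the remaining numbers $\ell_i=w_i|v_i|^2$ sum to $d-1$. So some remaining index has $w_i>6\ell_i$, and hence $\ell_i<1/6$. Remove it. The rest still span, and $F$ is multiplied by at least $1-\ell_i\ge a^{\ell_i}$, where $a=(5/6)^6$.

Let $X$ be the sum of the removed $\ell_i$. Stop as soon as the removed weight reaches $6$ or $X\ge5/6$. Then $X<1$. Assign to all removed indices one unit vector orthogonal to $\mathbb R^{d-1}$. This multiplies $F$ by the removed weight, which is at least $6X$.

In the first case $S_d/S_{d-1}\ge6a$. In the second case $S_d/S_{d-1}\ge6Xa^X\ge6a$, because $Xa^X$ is log-concave and equals $a$ at both $X=5/6$ and $X=1$. Finally, $6a>2$. ∎

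Define the concave function $\Psi(Q)=\min\{Q,(1+9Q)/19\}$.

**Lemma 7.** Any two distinct classes satisfy $\sigma\ge\Psi(Q)$, where $Q=c_1^2+c_2^2$.

*Proof.* Suppose first that $Q>1$, and put $p_j=1-c_j^2$. We have
$$0\le\det(I-c_1u_1u_1^T-c_2u_2u_2^T)=b_1b_2-c_1c_2(1-\sigma).$$
Also $c_1^2>p_2$, $c_2^2>p_1$ and $(1+c_1)(1+c_2)\ge2$. Therefore
$$1-\sigma\le\frac{p_1p_2}{2c_1c_2}\le\frac{\sqrt{p_1p_2}}2\le\frac{2-Q}4\le1-\Psi(Q).$$

Now let $Q\le1$. We may assume $\sigma\le\Psi(1)=10/19$. For nonzero $x\in\Pi$, let $u\in\Pi$ be a unit vector orthogonal to $x$. The set $K\cap u^\perp$ is isometric to a $(d-1)$-dimensional central section of $B_w$. Monotonicity along rays and Lemma 6 give
$$2|x|\,g(x)\le\int_{\mathbb Rx}g=\frac{|K\cap u^\perp|}{|K|}\le\frac1{\sqrt2}.$$
Hence $\Gamma^2\le|q|^2/2=A/(2Y)$. Put $s=c_1+c_2$, so that $Y\le7s$. Squaring Lemma 5 gives
$$\frac{A^3(1-D)^2}s\le\frac78\cdot\frac{\varepsilon^2}\sigma.\tag{8}$$

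Put $z=c_1c_2/s^2\le1/4$ and $\nu=D/s$, so that $Q=s^2(1-2z)$. By (6) and (7),
$$\varepsilon\le\sigma+0.36\sigma^2+0.01\sigma^2=\sigma(1+0.37\sigma),\qquad\nu\le(1+\sigma/10)\,\varepsilon z.$$
Thus $\nu\le2z/3\le1/6$. If $\sigma\le1/3$, then moreover $\nu\le2z/5$.

Since $A=s(1-\nu)\le1$, we have $D\le\nu/(1-\nu)$. So (8) implies
$$s^2(1-\nu)(1-2\nu)^2\le R(\sigma):=\tfrac78\sigma(1+0.37\sigma)^2 .$$
The factor $(1-\nu)(1-2\nu)^2$ is at least $1-5\nu$, and also at least $\frac23(1-3\nu)$. Hence
$$Q\le R(\sigma)\quad\text{if }\sigma\le\tfrac13,\qquad\qquad Q\le\tfrac32R(\sigma)\quad\text{if }\sigma\le\tfrac{10}{19}.$$

For $\sigma\le1/6$ we have $R(\sigma)\le0.99\sigma$, so $Q\le\sigma$. On $[\frac16,\frac13]$ and $[\frac13,\frac{10}{19}]$ we claim that $Q\le(19\sigma-1)/9$. Since $R$ is convex, it suffices to check the endpoints:
$$R(\tfrac16)<0.17<\tfrac{13}{54},\qquad\tfrac32R(\tfrac13)<0.56<\tfrac{16}{27},\qquad\tfrac32R(\tfrac{10}{19})<0.99<1 .$$
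In all cases $\Psi(Q)\le\sigma$. ∎

Put
$$a(c)=\tfrac12\Psi(2c^2)=\min\Big\{c^2,\frac{1+18c^2}{38}\Big\},\qquad\delta(c)=0.206\,c(1-c)\,a(c).$$
Lemma 7 and concavity give $\sigma_{jl}\ge a(c_j)+a(c_l)$ for $j\ne l$. Insert this in (4) and use (3). Since $2\cdot0.1035>0.206$ and some $c_j<1$,
$$\log|K|^2<\sum_j\big(c_j\log h_j-\delta(c_j)\big).\tag{9}$$
It remains to find a partition whose block weights $W_1,\dots,W_d$ satisfy
$$\sum_{r=1}^d\log W_r\ge\sum_j\big(c_j\log h_j-\delta(c_j)\big).\tag{10}$$

### 4.2 Rounding to a partition

Start the $d$ blocks with the $d$ heaviest classes, called *seeds*. Break the other classes into their individual indices. Add these in order of decreasing weight, each to a currently lightest block (Graham's rule [G]).

Call a block *filled* if it receives an index. Let $m$ be the least final block weight, and let $W$ be the largest final weight of a filled block. Let $x\le1$ be the last weight added to that block, and put $L=W-x$. We use four facts.

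1. Just before $x$ was added, every block had weight at least $L$, made up of its seed and of weights at least $x$. In particular $L\le m$.
2. The seed of a filled block has weight in $[x,m]$. Indeed, it is at least as heavy as the class containing $x$, and it was once a lightest block.
3. Every broken class has weight at most $L$, since it is no heavier than any seed.
4. $W\ge5$. Indeed, if $d'$ blocks are filled, the classes occupying them have $\sum c_j\ge d'$. By (7), their total weight is at least $5d'$.

Thus $L\ge4W/5$ and $t:=\log(W/m)\le\log\frac54<0.2232$. Put
$$\Lambda=\frac{W-m}t,\qquad\omega(u)=u-1-\log u,$$
with $\Lambda=m$ if $t=0$. Then $m\le\Lambda\le W$ and $t\Lambda\le x\le1$. Also $\omega(m/\Lambda)=\omega(W/\Lambda)=:\Omega$.

Direct computation, with $u\coth u\le1+u^2/3$ and $\log\frac{\sinh u}u\le u^2/6$, gives
$$\Omega=\frac t2\coth\frac t2-1+\log\frac{\sinh(t/2)}{t/2}\le\frac{t^2}8,\qquad\log\frac\Lambda m\le\frac t2+\frac{t^2}{24},\qquad\frac W\Lambda\ge1+\frac t2.\tag{11}$$
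In particular $\log(\Lambda/m)<0.114$. Moreover, at least one of the following holds:
$$m/\Lambda\ge e^{-0.103},\qquad\text{or}\qquad\Lambda<h_j\ \text{ for all }j.\tag{12}$$
The first holds if $t\le1/5$. If $t>1/5$, then $\Lambda\le1/t<5$, and the second holds.

Give class $j$ the *credit*
$$\chi_j=c_j\,\omega(h_j/\Lambda)+\delta(c_j)\ge0 .$$
Since $\sum c_j=d$ and $\sum c_jh_j=\sum W_r$, inequality (10) is equivalent to
$$\sum_r\omega(W_r/\Lambda)\le\sum_j\chi_j.\tag{13}$$

**Lemma 8.**

* (i) If $y_j\ge m$, then $\chi_j\ge\omega(y_j/\Lambda)$.
* (ii) If $x\le y_j\le m$, then $\chi_j\ge\Omega\min\{1,y_j/L\}$.

We first deduce (13). An unfilled block is paid for by its seed, by (i). A filled block has $W_r\in[m,W]$, so by convexity it costs at most $\Omega$. If its seed has weight at least $L$, the seed pays this cost, by (ii) and fact 2.

Otherwise, divide the credit of each broken class among its indices in proportion to their weights. By (ii) and facts 2 and 3, the seed and every added index of weight at least $x$ carry credit at least $\Omega/L$ per unit weight. By fact 1 they supply at least $\Omega$ in total. This proves (13).

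*Proof of Lemma 8.* Drop the index $j$ and put $y'=y/\Lambda$, so that
$$\chi=c\,\omega(y'/c)+\delta(c).$$
We have $b+c\log c\ge b^2/2$. Since $a(c)\ge c^2/2$, we also have $\delta(c)\ge0.103\,bc^3\ge0.103\,b(1-3b)$. Therefore, for any value of $y'>0$,
$$\chi-\omega(y')=b+c\log c+b\log y'+\delta(c)\ge b\,(\log y'+0.103+0.191\,b).\tag{14}$$

(i) If $y'\ge e^{-0.103}$, apply (14). Otherwise (12) gives $h>\Lambda$, so $c<y'<e^{-0.103}<0.91$. Then $b>0.09$ and $\log y'>-0.114$, and the right side of (14) is again positive.

(ii) We may assume $t>0$. Note that $t\le y'\le m/\Lambda<1$.

*Case $c>0.91$.* If $y'\ge e^{-0.103}$, then (14) gives $\chi\ge\omega(y')\ge\Omega$. Otherwise $y'<e^{-0.103}<c$, so $h<\Lambda$, and (12) gives $m/\Lambda\ge e^{-0.103}$. Since $\chi$ decreases in $y'$ on $(0,c)$, inequality (14) at the value $e^{-0.103}$ gives
$$\chi\ge\omega(e^{-0.103})\ge\Omega .$$

*Case $c\le0.91$.* By (11) and $L\ge4W/5$, we have $\Omega y/L\le\zeta y'$, where
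$$\zeta=\frac{5t^2}{32+16t}<0.0071 .$$
Put $G(c)=\delta(c)/c$. Then
$$\frac{\chi-\zeta y'}c=G(c)+\omega\Big(\frac{(1-\zeta)y'}c\Big)+\log(1-\zeta).$$
So it suffices to show
$$G(c)+\omega\big((1-\zeta)y'/c\big)\ge1.01\,\zeta.\tag{15}$$

Since $t^2<1/20$, we have $P:=G(t)=0.206(1-t)t^2<0.008$, and
$$P/\zeta=1.3184\,(1-t)(1+t/2)>1.13 .$$
The function $G$ first increases and then decreases on $[0,1]$, and $G(0.91)>0.0077>1.01\zeta$. This proves (15) for $t\le c\le0.91$.

Finally, let $c=\theta t$ with $\theta<1$. Then $G(c)\ge P\theta^2$. Use $y'\ge t$, together with $\omega(u)\ge\frac12(1-1/u)^2$ for $u\ge1$. The left side of (15) is then at least
$$P\theta^2+\tfrac12(1-\zeta-\theta)_+^2\ \ge\ \frac{P(1-\zeta)^2}{1+2P}\ >\ 1.09\,\zeta .\qquad∎$$

By (9) and (10), $|K|^2<\Phi_d(w)$. This proves Theorem 2 under (A).

## 5. Proof of Theorem 2 under (B′)

Scale so that $1\le w_i\le1+\eta$. The constant $\eta\in(0,1)$ is chosen in Step 3, and no constant before that depends on it. Fix $d$ and induct on $n\le2d$. The case $n=d$ is trivial. Suppose that $r:=N-d>0$, and note that $\sum b_j=r$.

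**Step 1: every $c_j$ is at least $\frac12-\frac\eta4$.** Put $\ell_i=w_i|v_i|^2$, and let $w'$ be $w$ with the index $i$ deleted. Deleting $v_i$ and using the induction hypothesis gives
$$(1-\ell_i)\Phi_d(w)\le(1-\ell_i)|K|^2\le\Phi_d(w').$$
Since $n-1<2d$, an optimal partition for $w'$ has a singleton block. Adding $i$ to that block shows
$$\Phi_d(w)\ge\Big(1+\frac1{1+\eta}\Big)\Phi_d(w').$$
Hence $\ell_i\ge1/(2+\eta)$. It follows that
$$c_j\ge\tfrac12-\tfrac\eta4,\qquad c_j>\tfrac13,\qquad1\le y_j\le h_j\le6,$$
and that each class contains at most two indices.

**Step 2: separation.** Fix two classes. Project the vectors of all other classes onto $\Pi^\perp$, and assign an orthonormal basis of $\Pi$ to the two chosen classes. The new frame has $F=y_1y_2|K\cap\Pi^\perp|^2$. By maximality, $g(0)=|K\cap\Pi^\perp|/|K|\le1$. Since $|\langle q,x\rangle|\le\frac12$ on the support of $g$, we get $\Gamma\le1$.

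By (5), (6) and Step 1, both $\varepsilon$ and $D$ are $O(\sigma)$, with absolute constants. Also $A\ge\frac23-D$ and $Y\le12$. So as $\sigma\to0$, the left side of Lemma 5 stays bounded away from zero, while the right side is $O(\sqrt\sigma)$. Thus $\sigma_{jl}\ge\sigma_0$ for all $j\ne l$, with an absolute constant $\sigma_0>0$.

**Step 3: two volume bounds.** By (3) and (4),
$$\log|K|^2\le r\log2+\sum_j\big(c_j\log y_j-\psi(c_j)\big),\tag{16}$$
where
$$\psi(c)=c\log c+(1-c)\log2+\tfrac{\sigma_0}{10}\,c(1-c).$$

For the second bound we use Ball's Fourier method [B2, LPP]. The body $K$ is isometric to a central section of the box $B_y\subset\mathbb R^N$. The orthogonal complement $E'$ of this section satisfies $|P_{E'}e_j|^2=b_j<2/3$. Fourier inversion and (T1) give
$$|K|\le\prod_j\sqrt{y_j}\int_{E'}\prod_{b_j>0}\left|\frac{\sin\pi\sqrt{y_j}\,\xi_j}{\pi\sqrt{y_j}\,\xi_j}\right|d\xi\le\prod_j\sqrt{y_j}\prod_{b_j>0}\bigg(\frac{I(1/b_j)}{\sqrt{y_jb_j}}\bigg)^{b_j}.$$
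The last expression is finite, which justifies the inversion. So (16) also holds with $\psi$ replaced by
$$\varphi(c)=-b\log\frac{I(1/b)^2}{2b}\quad(b=1-c),\qquad\varphi(1)=0 .$$

By (T3), $\varphi$ is continuous on $(0,1)$, vanishes at $\frac12$, and is positive on $(\frac12,1)$. Also $\varphi(c)/(1-c)\to\log(\pi/3)>0$ as $c\to1$. On the other hand, $\psi(\frac12)>0$ and $\psi(c)\ge-(1-c)$.

Choose $\theta\in(0,\frac12)$ with $\psi>0$ on $[\frac12,\frac12+\theta]$. Choose $\gamma>0$ with $\varphi(c)\ge\gamma(1-c)$ on $[\frac12+\theta,1]$. Choose $\lambda\in(0,1)$ with $\lambda<(1-\lambda)\gamma$. Then
$$\Theta=\lambda\psi+(1-\lambda)\varphi$$
is positive on $[\frac12,1)$ and vanishes at $1$, and (16) holds with $\Theta$ in place of $\psi$. Now fix $\eta$ so small that $\Theta>\eta$ on $[\frac12-\frac\eta4,\frac12]$. All these choices are absolute.

**Step 4: rounding.** Since $N\le2d$, we have $2r\le N$. Let $J$ consist of the $2r$ lightest classes, and put $y_*=\max_{j\in J}y_j$. Pair the classes of $J$ and leave the others alone. This gives $d$ blocks, and the AM–GM inequality yields
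$$\log\Phi_d(w)\ge r\log2+\sum_j\log y_j-\frac12\sum_{j\in J}\log y_j .$$
Since $\sum_j(b_j-\frac12 1_J(j))=0$, we obtain
$$\log\frac{\Phi_d(w)}{|K|^2}\ge\sum_j\Big[\big(b_j-\tfrac12 1_J(j)\big)\log\frac{y_j}{y_*}+\Theta(c_j)\Big].$$
The first term in a bracket can be negative only if $j\in J$ and $c_j<\frac12$. In that case it is at least $-\frac\eta4\log6$, while $\Theta(c_j)>\eta$. So every bracket is nonnegative, and those with $c_j<1$ are positive. Hence $|K|^2<\Phi_d(w)$, which completes the proof of Theorem 2. ∎

## 6. The bounds for marginals

*Proof of Theorem 1.* Case (A) follows from Lemma 4 and Theorem 2.

In case (B), let $T=\prod_{j\le k}(M_j^2+M_{2k+1-j}^2)$. Pairing $j$ with $2k+1-j$ for $j\le k$ shows
$$T\le(M_1\cdots M_n)^2\,\Phi_d(w)\le\mathcal D_k(M)^2 .$$

For the converse, raise $M_i$ to $M_{2k}$ for every $i>2k$. This cannot decrease $\mathcal D_k$, and now (B′) holds. By Theorem 2 and Step 1 of §5, a maximizer is a block subspace whose blocks have at most two elements. So exactly $k$ blocks are pairs, and $\mathcal D_k^2$ is the product of $M_i^2+M_l^2$ over these pairs $\{i,l\}$.

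This product is largest when the $2k$ largest numbers are paired in nested order. Indeed, for $t_1\ge t_2\ge t_3\ge t_4$, the product $(t_1+t_4)(t_2+t_3)$ is at least the product for either other pairing. Hence $\mathcal D_k(M)^2\le T$. ∎

*Proof of Proposition 3.* Scale so that $M_{k+1}=1$, and raise all smaller $M_i$ to $1$. Then $w_i\le1$ for all $i$. Let $U$ be a random set containing each $i$ independently with probability $w_i$.

The determinant in $F$ is affine in each weight. Dropping constraints enlarges $K(v)$, so Ball's bound [B2] gives
$$|K(v)|^2\det\sum_{i\in U}v_iv_i^T\le2^{|U|-d}.$$
Taking expectations, $F(v)\le2^{-d}\prod_i(1+w_i)=\prod_{j\le k}(1+w_j)$. Lemma 4 now gives the inequality. If $k\le n/2$ and $M_{k+1}=M_{2k}$, pairing $j$ with $k+j$ for $j\le k$ attains it. ∎

**Remark.** One should not expect a closed formula in case (A), even for $d=2$. Given positive integers with sum $\Sigma$, append twelve copies of $\Sigma$ and use the resulting list as $w$. Then (A) holds. By Theorem 1, the second bound in (1) is attained exactly when the original integers split into two parts of equal sum. Deciding this is the NP-complete problem PARTITION.
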